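# Exact laminar exponents for superpositions of intermittency maps. Application to the survival of spike trains.

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Contoyiannis simulated superpositions of 10 and 100 intermittent maps. He reported that they remain critical or tricritical, and that their coupling yields a smaller proportion of spikes as maps are added. We treat these questions rigorously. For any fixed number of maps we obtain the exact laminar exponents, in the weak-noise limit for critical maps and in the slow limit for tricritical maps. For infinitely many critical maps we find a sharp transition: criticality survives if and only if the smallest isothermal exponent δ exceeds 3, and the laminar exponent is then multiplied by exactly 3/2. For infinitely many slow tricritical maps the laminar lengths obey the parameter-free law $P(L\ge n)=n^{-1/2}$. Finally, for arbitrary map parameters, the spike train survives any number of maps. The limiting proportion of spikes takes every value in (0,1) as the threshold is moved.

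**Keywords:** Intermittency, Critical phenomena, Laminar lengths, Renewal theory, Spike trains.

## Section 1. INTRODUCTION

An intermittent signal spends long stretches in a band of values, the laminar region, and leaves it in bursts. The durations $L$ of these stretches are the laminar lengths. Critical fluctuations of an order parameter are modelled [1] by

$$x_{n+1}=x_n+ux_n^z+\varepsilon\xi_n, \tag{1}$$

and tricritical fluctuations [2] by

$$y_{n+1}=y_n-uy_n^{-z}+\varepsilon\xi_n. \tag{2}$$

Here $u>0$, $z=\delta+1\ge2$, and the $\xi_n$ are independent and uniform on $[-1,1]$. With uniform reinjection and no noise, one map gives $P(L)\sim L^{-p}$, with $p=z/(z-1)$ for eq. 1 and $p=z/(z+1)$ for eq. 2. The method of critical fluctuations therefore calls a signal critical if $p\in[1,2)$ and tricritical if $p\in[2/3,1)$.

In [3], sums of $k=10$ and $k=100$ maps were simulated, and the fitted exponents stayed in these ranges. The sums were then coupled, following [4,5], to produce a spike train. Spikes made up 8 of 9 inspected structures for $k=10$ and 17 of 39 for $k=100$, and it was inferred that adding maps destroys spikes.

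The closest exact results concern renewal processes. Alexander and Berger [6] found the law of the first common renewal of two heavy-tailed processes. The exponent in our Theorem 1 has their form; what is new there is that it governs a noisy sum, and which of the maps enter it. Joint zeros of several Bessel processes are studied in [7,8], and escape of two intermittent maps from a small square in [9]. Other superpositions are known to produce fractional Brownian motion [10,11], whose return exponent is $2-H$ [12]. The second moment of a single map is known to change its scaling at $z=4$ [13].

We ask what the exponent of a superposition is, and whether the spike train persists as $k$ grows. The first question has the following answer.

| Maps | Fixed $k$ | $k\to\infty$ |
|---|---|---|
| Critical, weak noise | $1+\lvert1-D\rvert$, with $D$ from eq. 6 | $\frac32\cdot\frac{z_{\min}}{z_{\min}-1}$ if $z_{\min}>4$; not critical otherwise |
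| Tricritical, slow | $\frac{z_{\max}-1}{z_{\max}+1}$ | $3/2$ |

The second is answered in Section 4.

## Section 2. The laminar lengths of superposed maps

We first fix the boundary rules, which [3] does not fully specify.

- A critical map lives on $[0,1]$ and is reflected at 0. A value above 1 is replaced by a fresh uniform point of $[0,r]$, where $0<r\le1$.
- A tricritical map lives on $(0,1]$ and is capped at 1. A value $\le0$ is replaced by a fresh uniform point of $(0,1]$.

The maps are independent, with parameters $u_i,z_i$ and a common $\varepsilon$. Their superpositions are $X_n=\sum_{i\le k}x_{n,i}$ and $Y_n=\sum_{i\le k}y_{n,i}$, with laminar regions $X\le\theta$ and $Y\ge\theta$.

The time $\tau$ between reinjections is aperiodic and has finite mean $T$. For eq. 2 this holds because $P(\tau=1)>0$ and the downward drift is at least $u$. For eq. 1 with small $\varepsilon>0$ it follows from Lemma 1, the coupling in its proof, and eq. 4. We therefore take the maps stationary. By the ergodic theorem, the histogram of a long time series converges to

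$$P(L\ge n)=\frac{P(X_0>\theta,\ X_1,\dots,X_n\le\theta)}{P(X_0>\theta,\ X_1\le\theta)}, \tag{3}$$

and likewise for $Y$. A *limit law* is a pointwise limit of eq. 3 along a sequence of parameters. Exponents are read from cumulative distributions, up to slowly varying factors, unless a local statement is made. The letters $c,C$ denote positive constants that may change.

We begin with one critical map. Put $f(x)=x+ux^z$ and $\beta=1/\delta$. Starting from a reinjection, define

$$M_\varepsilon(F)=E\sum_{t<\tau}F(x_t,x_{t+1},\dots).$$

This measure on paths is shift invariant. For $\varepsilon>0$ it is $T$ times the stationary law. We write $M=M_0$, and $\mu$ for the distribution of $x_0$ under $M$.

**Lemma 1.** *Let $\lambda=\varepsilon^{2/(z+1)}$ and $\varepsilon\to0$.*

*(a) $T\to\infty$, and $c\lambda^{2-z}\le T\le C\lambda^{2-z}\log(1/\lambda)$.*

*(b) For $\eta>0$, the distribution of $(x_0,\dots,x_n)$ under $M_\varepsilon$, restricted to $x_0>\eta$, converges weakly to the corresponding finite measure under $M$.*

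*(c) $M_\varepsilon((x_n-x_0)^2)\to\Gamma(n):=M((x_n-x_0)^2)<\infty$.*

*Proof.* Use the same reinjection points for all $\varepsilon$. Almost surely the noiseless orbit never hits $\eta$ or 1 exactly, so any finite number of noisy cycles converge to the noiseless ones. If $\varepsilon<u\eta^z/2$, a cycle spends at most $1+2/(u\eta^z)$ steps above $\eta$. Dominated convergence gives (b). The noiseless mean of $\tau$ is infinite by eq. 4 below, so Fatou's lemma gives $T\to\infty$.

For the upper bound in (a), let $s=K\lambda$ and $V(x)=(x^2+s^2)^{-\delta/2}$. This function is even, so reflection does not affect it, and $V''(w)=\delta(zw^2-s^2)(w^2+s^2)^{-\delta/2-2}$. Taylor's formula gives

$$EV(f(x)+\varepsilon\xi)-V(x)\le[V(f(x))-V(x)]+\frac{\varepsilon^2}{6}\sup_{|w-f(x)|\le\varepsilon}V''(w).$$

If $x\le s/(4\sqrt z)$ and $\varepsilon$ is small, all these $w$ satisfy $zw^2\le s^2/4$. The right side is then at most $-cK^{-z-1}$. For larger $x$ we have $|V'|\ge cx^{-z}$ on $[x,f(x)]$, so the right side is at most $-cu+CK^{-z-1}$, with $c,C$ independent of $K$. Fix $K$ large. Optional stopping gives $E_x\tau\le CV(x)$, and averaging over $[0,r]$ proves the bound.

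For the lower bound, start in $[2\lambda,3\lambda]$, which has probability $\lambda/r$, and run $\lfloor c\lambda^{1-z}\rfloor$ steps with $c$ small. While the orbit stays in $[\lambda,4\lambda]$, its total drift is at most $\lambda/2$. By Kolmogorov's inequality, the accumulated noise stays within $\lambda/2$ with probability at least 1/2. On that event the orbit never leaves $[\lambda,4\lambda]$.

For (c), the mean increment before reinjection is at least $ux^z$. Summing over a cycle gives $uM_\varepsilon(x_0^z)\le1+u+\varepsilon$. If $x_0\le\eta$ with $\eta$ small, then $|x_n-x_0|\le C_n(x_0^z+\varepsilon)$. This region thus contributes at most $C_n(\eta^z+\varepsilon^2T)$, and $\varepsilon^2T\to0$ by (a). Part (b) handles the rest. ∎

Now let $\varepsilon=0$ and $a_j=f^{-j}(1)$. Since $a_j^{-\delta}-a_{j-1}^{-\delta}\to\delta u$, we have $a_j\sim(\delta uj)^{-\beta}$. A point of $(a_j,a_{j-1}]$ is reinjected after exactly $j$ steps, and this interval has length $ua_j^z$. Hence

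$$P(\tau=j)\sim cj^{-1-\beta},\qquad \mu((a_j,a_{j-1}])=P(\tau\ge j)\sim Cj^{-\beta}. \tag{4}$$

Let $v_n$ be the probability of a reinjection $n$ steps after a given one. Under the first relation in eq. 4, the strong renewal theorems of Doney [14, Theorem B] and Erickson [15] state that

$$v_n\sim cn^{\beta-1}\quad(z>2),\qquad v_n\sim c/\log n\quad(z=2). \tag{5}$$

**Lemma 2.** *For $\varepsilon=0$ and $\eta>0$, $P_x(x_n\in\cdot)/v_n\to\mu$ in total variation on $(\eta,1]$, uniformly in $x\in(\eta,1]$.*

*Proof.* Points above $\eta$ are reinjected within some fixed number $N$ of steps. Starting from a reinjection, put $\mu_t=P(x_t\in\cdot,\ t<\tau)$. Then $\mu=\sum_t\mu_t$ and $\mu_t((\eta,1])\le P(t<\tau\le t+N)=O(t^{-1-\beta})$.

If $x$ is reinjected after $j\le N$ steps, then $P_x(x_n\in\cdot)=\sum_tv_{n-j-t}\mu_t$. After division by $v_n$, the terms $t\le n/2$ converge to $\mu$ by dominated convergence. The other terms have total mass $O(n^{-1-\beta}\sum_{t\le n}v_t)=o(v_n)$. ∎

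Consider $k$ critical maps, ordered so that $z_1\le\dots\le z_k$. Take $m-1<\theta<m$ with $m\in\{1,\dots,k\}$, and let $m_2$ count the indices $i\le m$ with $z_i=2$. Put

$$D=\sum_{i=1}^m\frac{z_i-2}{z_i-1},\qquad g(n)=n^{-D}(\log n)^{-m_2},\qquad U(n)=\sum_{t=2}^ng(t). \tag{6}$$

**Theorem 1.** *Every limit law of eq. 3 as $\varepsilon\to0$ has exponent $p=1+|1-D|$, in the following sense.*

*(a) If $U(\infty)=\infty$, it has total mass 1 and $\sum_{t\le n}P(L\ge t)\sim Cn/U(n)$. If also $D>0$, then $P(L\ge n)\sim c/U(n)$.*

*(b) If $U(\infty)<\infty$, then $P(L=n)\sim Cg(n)$, and positive mass escapes to $L=\infty$.*

*Proof. Step 1: reduction to $m$ noiseless maps.* Let $\mathcal I$ be the family of $m$-element sets of maps whose exponents are $z_1,\dots,z_m$. Put $Z=\sum_{I\in\mathcal I}\prod_{i\in I}T_i^{-1}$. Call map $i$ active if $x_{0,i}>(\theta-m+1)/k$. If $X_0>\theta$, at least $m$ maps are active.

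By Lemma 1, map $i$ is active with probability $O(1/T_i)$. Also $T_i\to\infty$, and $\log T_i/\log(1/\varepsilon)\to2(z_i-2)/(z_i+1)$, which increases strictly with $z_i$. So active sets of size at least $m$ outside $\mathcal I$ have total probability $o(Z)$.

Given that the active set is $I\in\mathcal I$, the other maps tend to 0 in probability at each fixed time, by Lemma 1(a,b). Let $M_I$ and $\mu_I$ be the product measures for the noiseless maps in $I$. Let $B=\{\sum_{i\in I}x_i>\theta\}$, let $\varphi$ be the first positive time in $B$, and put

$$b^I_t=M_I(x_0\in B,\ \varphi>t).$$

All coordinates exceed $\theta-m+1$ on $B$, and $0<\mu_I(B)<\infty$. The boundary of $B$ is null, by absolute continuity. Passing to a subsequence, Lemma 1(b) gives

$$P(L\ge n)\to\sum_Iw_Ib_n^I\Big/\sum_Iw_Ib_1^I,\qquad w_I=\lim Z^{-1}\prod_{i\in I}T_i^{-1}.$$

The next two steps give the asymptotics of $b^I_n$, and show in particular that $b_1^I>0$. We drop the index $I$.

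*Step 2: case (a).* Let $\gamma_n$ be a positive sequence equal to $\prod_{i\in I}v_{n,i}$ for large $n$. Then $\gamma_n\sim cg(n)$. By Lemma 2, $P_x(x_n\in B)\sim\gamma_n\mu(B)$ uniformly on $B$.

Let $e_t$ be the distribution under $M$ of $x_t$ on the event that the first visit to $B$ occurs at time $t\ge0$. By shift invariance its mass is $b_t$. Decomposing $\{x_n\in B\}$ by the first visit gives the renewal equation (compare [16])

$$\mu(B)=\sum_{t=0}^n\int e_t(dx)\,P_x(x_{n-t}\in B). \tag{7}$$

If $\sum\gamma_n=\infty$, taking generating functions yields

$$\Big(\sum_t b_ts^t\Big)\Big(\sum_t\gamma_ts^t\Big)\sim\frac1{1-s}\qquad(s\uparrow1).$$

Karamata's Tauberian theorem [17] gives $\sum_{t\le n}b_t\sim Cn/U(n)$. As $b_t$ is nonincreasing, it tends to 0. The monotone density theorem [17] gives the tail when $D>0$.

*Step 3: case (b).* Eq. 7 implies $\mu(B)\le C\sum_{t\le n}b_t\gamma_{n-t}$. Since $\gamma$ is summable, $b_\infty=\lim b_t>0$. This is the escaping mass.

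Let $q_n=M(x_0\in B,\varphi=n)$. Define $q_n^K$ in the same way, but forbid intermediate visits only during the first $K$ and the last $K$ intermediate times. By regular variation,

$$0\le q_n^K-q_n\le C\sum_{K<t<n-K}\gamma_t\gamma_{n-t}\le C\gamma_n\sum_{t>K}\gamma_t.$$

Let $\psi(x)$ be the probability, from $x$, that the first visit to $B$ occurs at time $K$. It vanishes if a coordinate of $x$ is small enough, and $\int\psi\,d\mu=b_K$. With $\mathsf P$ the transition operator,

$$q_n^K=M\big((\mathsf P^{n-2K}\psi)(x_K);\ x_0\in B,\ \varphi>K\big).$$

By Lemma 2, $(\mathsf P^{n-2K}\psi)(x_K)/\gamma_n\to b_K$ almost everywhere. Its integral over $\{x_0\in B\}$ equals $\int_B\mathsf P^{n-K}\psi\,d\mu/\gamma_n$, which tends to $\mu(B)b_K$. Scheffé's lemma gives $q_n^K/\gamma_n\to b_K^2$. Letting $K\to\infty$ yields $q_n\sim b_\infty^2\gamma_n$. ∎

The superposition is thus critical exactly when $0<D<2$. For $\theta<1$ it has the exponent of the map with the smallest $z$, however many maps are added. For five maps with $z=3$, raising $\theta$ gives successively $p=3/2,\ 1,\ 3/2,\ 2,\ 5/2$.

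We turn to tricritical maps. An exponent below 1 can describe only lengths far below the longest cycle, so cycles must be long. We therefore use the *slow limit* $u_i=h\bar u_i$, $\varepsilon=o(h)$, $h\to0$.

**Theorem 2.** *Let $k\ge2$ and $0<\theta<k-1$. In the slow limit, $hL$ converges in distribution to a variable $\Lambda$ with*

$$P(\Lambda\le t)\sim Ct^{2/(z_{\max}+1)}\qquad(t\downarrow0). \tag{8}$$

*Hence $p=(z_{\max}-1)/(z_{\max}+1)$, which is tricritical exactly when $z_{\max}\ge5$.*

*Proof.* For small $h$, each map decreases strictly between reinjections. Above any level $\eta>0$ it is an Euler scheme for $\dot y=-\bar uy^{-z}$, with error $o(h)$ per step. It spends at most $1+2\eta^{z+1}/u$ steps per cycle below $\eta$. So the rescaled cycles, whose lengths are bounded, converge, and hence so do the stationary processes.

In the limit, $y^{z_i+1}$ decreases at speed $c_i=(z_i+1)\bar u_i$, and $y$ jumps from 0 to a uniform point. The jump rate is $\nu_i=(z_i+2)c_i$, and $1/T_i\sim h\nu_i$. The stationary density is proportional to $y^{z_i}(1-y)$.

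A laminar phase can begin only at a reinjection, and simultaneous reinjections have probability $O(h^2)$. Suppose that map $i$ jumps to $\zeta$ at time 0. Let $R(t)$ be the sum of the other, stationary, maps, and put $d=\theta-R(0)$. A phase begins if $0<d<\zeta$. Call its duration $\Lambda_i$.

Almost surely jumps do not coincide and no left limit at a jump equals $\theta$. The sum decreases strictly between jumps, so the exit times converge too. Thus

$$P(\Lambda\le t)=C\sum_i\nu_iP(0<d<\zeta,\ \Lambda_i\le t).$$

Fix $i$, and put $a=z_i+1$ and $\Phi(d)=(d^a+c_it)^{1/a}$. With probability $1-O(t)$ no other map jumps before time $t$. On that event let $\Delta=R(0)-R(t)\ge0$. Its expectation is $O(t)$, because $Ey_j^{-z_j}<\infty$.

On the same event, $\zeta<\Phi(d)$ implies $\Lambda_i\le t$, since map $i$ falls to $d$ before time $t$. Likewise $\zeta>\Phi(d+\Delta)$ implies $\Lambda_i>t$. The function $\Phi$ is 1-Lipschitz, and $\zeta$ is uniform and independent of $R$. Therefore

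$$P(0<d<\zeta,\ \Lambda_i\le t)=\int_0^1\big(\min(\Phi(x),1)-x\big)\,\varrho(\theta-x)\,dx+O(t),$$

where $\varrho$ is the density of $R(0)$. This density is bounded, continuous and positive on $(0,k-1)$. Substituting $x=(c_it)^{1/a}s$, the integral is asymptotic to

$$\varrho(\theta)\,(c_it)^{2/a}\int_0^\infty\big((1+s^a)^{1/a}-s\big)\,ds.$$

Since $a>2$, this integral converges and the error $O(t)$ is negligible. The largest $z_i$ dominates the sum. ∎

We now let the number of maps grow. As in the simulations of [3] with $z\in\{2,\dots,6\}$, the parameters come from a finite list of types. We assume that their proportions tend to numbers $\pi_i>0$. Let $\sigma_k$ be the standard deviation of the superposition.

By the multivariate central limit theorem, $(X_n-EX_n)/\sigma_k$ converges to a stationary standard Gaussian sequence $G_n$ with

$$E(G_n-G_0)^2=\frac{\sum_i\pi_iE(x_{n,i}-x_{0,i})^2}{\sum_i\pi_i\operatorname{Var}x_{0,i}}, \tag{9}$$

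and likewise for $Y$. Its finite-dimensional laws are nondegenerate, because at any time a map may receive a uniform value independent of its past. So if the threshold lies a fixed number of standard deviations from the mean, eq. 3 converges to the same expression for $G$. We call this the *many-map limit*.

The next lemma uses the known link between persistence and expected maxima [18].

**Lemma 3.** *Let a family of stationary standard Gaussian sequences satisfy $E(G_n-G_0)^2=\kappa^2(\Gamma(n)+o(1))$ for each $n$, where $\kappa\to0$ and $\Gamma(1)>0$. Let $S$ be centred Gaussian with $S_0=0$ and $E(S_t-S_s)^2=\Gamma(|t-s|)$. Put $A_n=E\max_{0\le t\le n}S_t$. Then runs above, or below, any fixed level satisfy*

$$P(L\ge n)\to(A_n-A_{n-1})/A_1.$$

*Proof.* Write $G_t=\rho_tG_0+\kappa S'_t$ with $S'$ independent of $G_0$. Since $1-\rho_t=O(\kappa^2)$, the covariances of $S'$ converge to those of $S$.

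Given $S'$, the event $G_0<\alpha\le\min_{1\le t\le n}G_t$ confines $G_0$ to an interval ending at $\alpha$. Its length is $\kappa(\min_{1\le t\le n}S'_t)^++O(\kappa^2(1+\max_t|S'_t|))$. The probability of the event, divided by $\kappa$, therefore tends to the normal density at $\alpha$ times

$$E\big(\min_{1\le t\le n}S_t\big)^+=E\min_{1\le t\le n}S_t-E\min_{0\le t\le n}S_t=A_n-A_{n-1}.$$

The last equality uses symmetry and stationarity of the increments. Divide by the case $n=1$. Runs below a level follow by symmetry. ∎

**Theorem 3.** *For critical maps take the many-map limit and then $\varepsilon\to0$. Let $z=\delta+1$ be the smallest exponent in the list.*

*(a) If $\delta>3$, every limit law satisfies $P(L\ge n)\sim Cn^{1-p}$ with*

$$p=\frac32\Big(1+\frac1\delta\Big). \tag{10}$$

*(b) If $\delta\le3$, every limit law satisfies $\sum_{t\le n}P(L\ge t)=O(\log n)$. No exponent $p<2$ is then possible.*

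*Proof. Step 1: the function $\Gamma$ for one map.* Let $e(j,n)$ be the mean of $(x_n-x_0)^2$ under $M$, given $x_0\in(a_j,a_{j-1}]$. By eq. 4,

$$\Gamma(n)=\sum_{j\ge1}P(\tau\ge j)\,e(j,n).$$

For $j>2n$ we have $0\le x_n-x_0\le nux_n^z$, so $e(j,n)\le Cn^2j^{-2-2\beta}$. These terms sum to $O(n^{1-3\beta})$.

The remaining terms come from the set $\{x_0>a_{2n}\}$. There the integral of $x_n^2$ is at most that of $x_0^2$, because the two variables have the same distribution and the set is a superlevel set of $x_0$. These terms therefore sum to at most $C\sum_{j\le2n}j^{-3\beta}$. So $\Gamma(n)=O(\log n)$ when $\delta\le3$.

Now let $\delta>3$, so that $3\beta<1$. Starting from a reinjection, for $q=1,2$,

$$E[x_s^q;\ s<\tau]\sim\sum_{j\ge1}P(\tau=s+j)\,a_j^q\sim cs^{-(q+1)\beta}.$$

As $(q+1)\beta<1$, convolution with eq. 5 gives $Ex_t^q\sim c_qt^{-q\beta}$.

Let $j/n\to s\in(0,\infty)$. If $s>1$, then $x_n\in(a_{j-n},a_{j-n-1}]$, so $n^{2\beta}e(j,n)\to c((s-1)^{-\beta}-s^{-\beta})^2>0$. If $s<1$, then $x_n$ is independent of $x_0$ and is observed $n-j$ steps after a reinjection. The two moment formulas show that $n^{2\beta}e(j,n)$ again converges.

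For $j\le2n$ we have $e(j,n)\le C(j^{-2\beta}+(|n-j|+1)^{-2\beta})$. Together with the bound for $j>2n$, this justifies dominated convergence of the Riemann sum. Hence

$$\Gamma(n)\sim cn^{2H},\qquad H=(1-3\beta)/2. \tag{11}$$

*Step 2: the mixture.* Let $\kappa^2$ be the sum of $\pi_i/T_i$ over the types with the smallest exponent, divided by the denominator of eq. 9. By Lemma 1(a,c), along a subsequence, eq. 9 equals $\kappa^2(\Gamma(n)+o(1))$. Here $\Gamma$ is a convex combination of the functions of those types, so it obeys the estimates of Step 1.

*Step 3: part (a).* Since $Ex_0\to0$, Lemma 1(b) gives $\liminf T\operatorname{Var}x_0\ge\int_{x>\eta}x^2d\mu$ for every $\eta>0$. This diverges as $\eta\to0$, because $\sum j^{-3\beta}=\infty$. So $\kappa\to0$, and Lemma 3 applies.

The Sudakov–Fernique inequality [19] states that, of two centred Gaussian vectors, the one whose mean square differences are all larger has the larger expected maximum. By eq. 11, for every $\eta>0$,

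$$(1-\eta)cn^{2H}-C_\eta\le\Gamma(n)\le(1+\eta)cn^{2H}+C_\eta.$$

Compare $S$ in both directions with a fractional Brownian motion of index $H$. The constant $C_\eta$ is absorbed by adding independent white noise, which changes an expected maximum by $O(\sqrt{\log n})$. By self-similarity, $A_n\sim Cn^H$.

The limit $P(L\ge n)$ is monotone and has partial sums $A_n/A_1$. The monotone density theorem gives $P(L\ge n)\sim Cn^{H-1}$. Thus $p=2-H$, which is eq. 10.

*Step 4: part (b).* If $\kappa\to0$ along a subsequence, use Lemma 3 and

$$A_n\le\big(2\log(n+1)\max_{t\le n}\Gamma(t)\big)^{1/2}=O(\log n).$$

Otherwise the correlation of $G_0$ and $G_1$ stays away from 1, so the denominator of eq. 3 is bounded below. The numerators sum over $n$ to at most 1, because their events become disjoint when shifted to end at a common time. The sum in (b) is then bounded. ∎

**Theorem 4.** *For tricritical maps take the many-map limit and then the slow limit. For every list of types, runs on either side of the threshold obey*

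$$P(L\ge n)=n^{-1/2},\qquad n=1,2,\dots \tag{12}$$

*Proof.* Write $y_t-y_{t-1}=J_t-d_t$, where $J_t$ is the new point at a reinjection and is 0 otherwise. For small $h$,

$$0\le d_t\le\min(y_{t-1},\,2uy_{t-1}^{-z})\le(2u)^{1/(z+1)}=o(1).$$

Stationarity gives $Ed_t=EJ_t=O(h)$, so $Ed_t^2=o(h)$. Also $EJ_t^2\sim\nu h/3$. If reinjections occur at times $s<t$, then $J_s\le d_{s+1}+\dots+d_t=o(1)$, so $EJ_sJ_t=o(h)$. By the Cauchy–Schwarz inequality the other cross terms are $o(h)$ too. Hence

$$E(y_n-y_0)^2=n\nu h/3+o(h).$$

The variance of $y_0$ has a positive limit, by the proof of Theorem 2. So Lemma 3 applies with $\Gamma(n)=n$, and $S$ is a Gaussian random walk. Kac's formula [20] for random walks gives $A_n-A_{n-1}=ES_n^+/n=(2\pi n)^{-1/2}$. ∎

## Section 3. The coupling of the two superpositions

The program of [3] first writes the laminar values of $X$ into an array. It then overwrites them, one step later, with the negated laminar values of $Y$. We read unassigned entries as zero. We also omit the upper edge of the tricritical window, which [3] reports is essentially never reached. With $\theta'$ the critical threshold, the output is

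$$\Psi_{n+1}=\begin{cases}-Y_n,&Y_n\ge\theta,\\ X_{n+1}\mathbf 1\{X_{n+1}<\theta'\},&Y_n<\theta.\end{cases} \tag{13}$$

The signal rests at or below $-\theta$, in the zone that [3] calls the grass. It jumps to a nonnegative value exactly when $Y$ falls below $\theta$. The critical sum sets the heights of the peaks and has no effect on their timing.

A *structure* is therefore a maximal run with $Y<\theta$. In [3] structures are classified by eye. We use the strictest criterion: a *spike* is a structure of width one, and any wider structure is a *plateau*. The spike rate and the spike fraction are

$$r_k=P(Y_{-1}\ge\theta,\ Y_0<\theta,\ Y_1\ge\theta),\qquad s_k=\frac{r_k}{P(Y_{-1}\ge\theta,\ Y_0<\theta)}. \tag{14}$$

The intervals between structures are the laminar lengths of $Y$, so Theorems 2 and 4 give their laws. In the limit of Theorem 4 the widths also obey eq. 12, and the spike fraction is exactly $1-1/\sqrt2$.

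## Section 4. The dynamics of the spike train for many maps

We now keep $u_i,z_i,\varepsilon$ fixed and arbitrary, so neither weak noise nor slowness is assumed. Define the depth $\alpha$ of the threshold by $\theta=EY_0-\alpha\sigma_k$.

**Theorem 5.**

*(a) For each fixed $\alpha$, $r_k$ and $s_k$ converge to positive limits $r(\alpha)$ and $s(\alpha)$.*

*(b) For each $\eta>0$ there are $c,C,k_0$ such that, whenever $k\ge k_0$, $\alpha\ge0$ and $\theta\ge\eta k$,*

$$1-s_k\le Ce^{-c\alpha^2}. \tag{15}$$

*(c) The function $s$ is continuous, with $s(-\infty)=0$ and $s(+\infty)=1$.*

*Proof.* Part (a) and the continuity of $s$ follow from the many-map limit, since $(G_{-1},G_0,G_1)$ has a positive density.

For (b), put $Z=Ee^{-\omega Y_0}$ and $dQ=Z^{-1}e^{-\omega Y_0}dP$. Choose $\omega\ge0$ so that $E_QY_0=\theta$. Every type charges each neighbourhood of 0, so its tilted mean tends to 0 as $\omega\to\infty$. Hence such an $\omega$ exists, and $\omega\le\omega_0(\eta)$.

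On $[0,\omega_0]$ the tilted variance of each map lies between $c$ and 1. The derivative of the tilted mean is minus that variance. It follows that $c\alpha\le\omega\sqrt k\le C\alpha$.

The maps remain independent under $Q$. For $k\ge k_0$, the Berry–Esseen theorem gives $Q(\theta-\sqrt k\le Y_0<\theta)\ge c$. Therefore

$$P(Y_0<\theta)\ge cZe^{\omega\theta-\omega\sqrt k}.$$

For one map, stationarity gives

$$Ee^{-\omega(y_0+y_1)/2}=Ee^{-\omega y_0}-\tfrac12E\big(e^{-\omega y_0/2}-e^{-\omega y_1/2}\big)^2\le(1-c\omega^2)Ee^{-\omega y_0},$$

because $E(y_1-y_0)^2>0$ and $\omega\le\omega_0$. Markov's inequality then yields

$$P(Y_0<\theta,\ Y_1<\theta)\le Ze^{\omega\theta-ck\omega^2}.$$

So $q=P(Y_1<\theta\mid Y_0<\theta)\le Ce^{C\alpha-c\alpha^2}$. By eq. 14 and stationarity, $1-s_k\le\min(1,q/(1-q))\le2q$. Adjusting the constants gives eq. 15.

For (c), $s(+\infty)=1$ follows from (b). At the other end,

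$$s(\alpha)\le\frac{P(G_1\ge-\alpha\mid G_{-1}\ge-\alpha)}{1-P(G_0\ge-\alpha\mid G_{-1}\ge-\alpha)}.$$

Both conditional probabilities tend to 0 as $\alpha\to-\infty$, as they do for any nondegenerate standard Gaussian pair. ∎

Thus any target spike fraction below 100% is reached by one fixed depth $\alpha$ for all large $k$, at a spike rate bounded away from zero. If instead $\theta/k$ is held at a positive value below the limiting mean per map, then $\alpha$ grows like $\sqrt k$. Structures become rare, and the share of plateaus among them decays exponentially in $k$.

One feature of the biological waveform is lost. A stationary Gaussian sequence is reversible in time, and the spike event in eq. 14 is symmetric. In the many-map limit the standardized grass after a spike therefore has the same law as the time-reversed grass before it. No asymmetry between the approach to threshold and hyperpolarization remains on that scale.

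## Discussion-conclusions

The preservation of criticality observed in [3] holds under exact conditions. A fixed number of critical maps stays critical when $0<D<2$. Infinitely many stay critical when the smallest $\delta$ exceeds the mean-field value 3. For $\delta=15$, the two-dimensional Ising value, the exponent moves from $16/15$ to $8/5$.

Tricriticality is more fragile. A second map already changes the exponent, and infinitely many give $3/2$, which lies in the critical range. The laminar exponent of an aggregate signal therefore does not by itself identify the type of its components.

The number of maps alone does not destroy the spike train. By Theorem 5, the fractions $8/9$ and $17/39$ both occur as limits for the same list of maps, at different threshold depths. A comparison between two values of $k$ must control for that depth.

Theorems 1–4 concern the limits stated, taken in the order stated, for independent maps with uniform reinjection. They do not predict the finite-range fits of [3] at fixed noise. The crossover in which $k$ grows while the noise decreases remains open.
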